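\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\ts}{\mathsf{TS}}
\newcommand{\cts}{\mathsf{CTS}}
\newcommand{\fs}{\mathsf{FS}}
\newcommand{\rrt}{\mathsf{RRT}}
\DeclareMathOperator{\tp}{tp}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{The reverse mathematics of thin sets and free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every coloring of the $n$-element sets of integers has an infinite thin set, and even an
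infinite free set. Whether the first of these two statements of Friedman implies the second
has been open since the work of Cholak, Giusto, Hirst and Jockusch. We prove that it does
over weak K\"onig's lemma, in every exponent. In contrast, for no $n \geq 2$ is the free set
theorem computably reducible to the thin set theorem. Over $\rca$ alone the implication
remains open, but we show that the two hierarchies have the same $\Pi^1_1$ consequences.
\end{abstract}

\maketitle

\section{Introduction}

A set $H \subseteq \N$ is \emph{thin} for a coloring $f : [\N]^n \to \N$ if it \emph{omits}
some color $i$, meaning that $f(\sigma) \neq i$ for all $\sigma \in [H]^n$. It is \emph{free}
for $f$ if $f(\sigma) \notin H \smallsetminus \sigma$ for all $\sigma \in [H]^n$. The thin
set theorem ($\ts^n$) and the free set theorem ($\fs^n$) say that every such coloring has an
infinite thin set and an infinite free set, respectively. The second statement implies the
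first: if $H$ is free and $x \in H$, then $H \smallsetminus \{x\}$ omits $x$. A free set,
however, must do this for each of its own elements, whereas the color omitted by a thin set
need have nothing to do with that set.

Both statements were brought into reverse mathematics by Friedman~\cite{Friedman} in 1999.
Cholak, Giusto, Hirst and Jockusch~\cite{CGHJ} showed that $\rca$ proves $\fs^1$ and that
$\fs^n$ implies $\ts^n$ over $\rca$. The converse has been open since then, in every
exponent $n \geq 2$.

\begin{quote}
Does the thin set theorem for $n$-tuples imply the free set theorem for $n$-tuples?
\end{quote}

There have been indications of a close connection. Wang~\cite{Wang} derived cone avoidance
for free sets from an analysis of thin sets for finite colorings, and suggested that some
deeper, perhaps metamathematical, relation holds between the two. Patey~\cite{PateyRainbow}
showed that $\ts^2$ implies the rainbow Ramsey theorem for pairs, a known consequence of
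$\fs^2$. Liu and Patey~\cite{LiuPatey} noted that, empirically, the known proofs of weakness
for thin sets carry over to free sets.

We prove that $\ts^n$ and $\fs^n$ are equivalent over $\wkl_0$, that is, over $\rca$ together
with weak K\"onig's lemma ($\wkl$), for every $n$ (Theorem~\ref{thm:main}). For computable
reducibility the answer is the opposite one: $\fs^n$ does not reduce to $\ts^n$ for any
$n \geq 2$ (Theorem~\ref{thm:weak}). We are not able to decide the implication over $\rca$
itself. We do show that $\rca + \ts^{n+1}$ proves every $\Pi^1_1$ consequence of $\fs^n$
(Corollary~\ref{cor:cons}), so that the two hierarchies have the same first-order part.

Our proof of the equivalence has a parallel in Patey's study of non-decreasing
subsequences~\cite{PateyCNS}. When an instance is bounded, its possible behaviors form a
compact class, and there is no need to identify the true one: it is enough to keep a finite
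list of candidates and to serve them all at once. In~\cite{PateyCNS} such lists occur in
forcing conditions and yield non-implications. Here they yield an implication. The new
ingredient is that the thin set theorem, applied to the random colorings of
Erd\H{o}s~\cite{Erdos}, makes the lists very short. For the non-reducibility we use a
strengthening of the hypersurjective functions of the same paper.

Exponents are always standard integers. We identify a finite set with its increasing
enumeration and an integer $\ell$ with $\{0, \dots, \ell-1\}$. Over $\rca$, the statement
$\ts^n$ applies to colorings of $[X]^k$ for every infinite set $X$ and every $1 \leq k \leq n$,
by enumerating $X$ and adding dummy arguments. Our reference for subsystems of second-order
arithmetic is Simpson~\cite{Simpson}.

\section{The weakness of thin sets}

A problem $\mathsf{P}$ is \emph{computably reducible} to a problem $\mathsf{Q}$ if each
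$\mathsf{P}$-instance $X$ computes a $\mathsf{Q}$-instance all of whose solutions compute,
together with $X$, a solution to $X$. We begin by ruling out such a reduction of $\fs^n$ to
$\ts^n$.

Write $Q \gg Z$ when $Q$ has PA degree over $Z$. A \emph{Scott ideal} is the second-order
part of an $\omega$-model of $\wkl_0$. We need three classical facts. For every $Z$ there is a
$Q \gg Z$ with $Q' \leq_T Z'$~\cite{JockuschSoare}. Every $Q \gg Z$ computes all the members
of some Scott ideal containing $Z$~\cite{Scott}. Finally, if an infinite set $X$ and a
coloring $c : [X]^{k+1} \to 3$ are $Z$-computable, then every $Q \gg Z'$ computes an infinite
subset of $X$ on which $c$ does not depend on its last argument~\cite{Jockusch, HJ}. Using
this last fact to lift a separation from pairs to longer tuples is a known device;
see~\cite{HJ, PateyWeakness}.

\begin{theorem}\label{thm:weak}
For every $n \geq 2$, there is a computable $f : [\N]^n \to \N$ with the following property.
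Every computable $c : [\N]^n \to 3$ has an infinite set which omits one of the colors
$0, 1, 2$ and computes no infinite free set for $f$.
\end{theorem}

\begin{proof}
Choose $P \gg \emptyset^{(n-2)}$ with $P' \leq_T \emptyset^{(n-1)}$, and a Scott ideal $\Mcal$
of $P$-computable sets containing $\emptyset^{(n-2)}$. We first build a function
$g \leq_T P'$ such that
\begin{equation}\label{eq:generic}
\text{for all functions } h, u \in \Mcal, \text{ there are infinitely many } b
\text{ with } g = h \text{ on } (b, u(b)].
\end{equation}
For constant $h$, this is hypersurjectivity in the sense of~\cite{PateyCNS}. Start with
$g(0) = 0$. At stage $\langle e, e', k \rangle$, with $g$ defined on $[0,b]$, ask $P'$ whether
$\Phi^P_{e'}(b)$ converges to some $v$ such that $\Phi^P_e$ converges on $(b,v]$. If it does,
copy these values of $\Phi^P_e$ into $g$. In either case, give $g$ the value $0$ at one more
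argument. This secures~\eqref{eq:generic}.

By the limit lemma, there is a computable $f$ such that
\[
g(y) = \lim_{s_1} \cdots \lim_{s_{n-1}} f(y, s_1, \dots, s_{n-1}).
\]
Call a set \emph{tied} if it has elements $x < y$ with $g(y) = x$. An infinite tied set is
not free for $f$, since it contains $s_1 < \dots < s_{n-1}$ above $y$ with
$f(y, s_1, \dots, s_{n-1}) = x$. Every infinite $W \in \Mcal$ is tied:
apply~\eqref{eq:generic} with $h$ constantly equal to $\min W$, and with $u(b)$ the least
element of $W$ above $b$.

Let $c$ be given. If $n > 2$, put $Q_0 = \emptyset$ and, for $1 \leq j \leq n-2$, choose
$Q_j \gg \emptyset^{(j)}$ with $Q_j' \leq_T \emptyset^{(j+1)}$, taking $Q_{n-2}$ in $\Mcal$.
Then $Q_{j+1} \gg Q_j'$, so $n-2$ uses of the third fact give an infinite $X_0 \in \Mcal$ on
which $c$ depends only on its first two arguments. If $n = 2$, put $X_0 = \N$. From now on we
regard $c$ as a coloring of $[X_0]^2$ belonging to $\Mcal$. An infinite homogeneous set in
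$\Mcal$ would satisfy the theorem, so we suppose that there is none.

We build three sets simultaneously, in the manner of~\cite{CJS}. A \emph{condition} is a
tuple $p = (F_0, F_1, F_2, X)$ of subsets of $X_0$, where the $F_i$ are finite and lie below
the infinite set $X \in \Mcal$, and where $c(x,y) \neq i$ whenever $x \in F_i$,
$y \in F_i \cup X$ and $x < y$. An \emph{extension} of $p$ is a condition obtained by adding
elements of $X$ to the $F_i$ and shrinking $X$. A decreasing sequence of conditions yields
sets $G_0, G_1, G_2$, where $G_i$ is the union of the finite sets of index $i$. Note that
$G_i$ omits $i$. We say that $p$ \emph{forces} a property if it holds of the sets yielded by
every decreasing sequence starting from $p$.

\begin{lemma}\label{lem:weak-ext}
For each $i < 2$, and also for $i = 2$, every condition has an extension in which $F_i$ is
strictly larger.
\end{lemma}

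\begin{proof}
If each $x \in X$ satisfied $c(x,y) = i$ for almost all $y \in X$, then $X \oplus c$ would
compute an infinite homogeneous set. Hence $Y = \{ y \in X : y > x \wedge c(x,y) \neq i \}$
is infinite for some $x \in X$. Add $x$ to $F_i$ and replace $X$ by $Y$.
\end{proof}

An \emph{$i$-block} is a finite set omitting the color $i$. Given a condition $p$ and a finite
$D \subseteq X$, the pigeonhole principle provides a function $\gamma : D \to 3$ and an
infinite $Y \subseteq X$ above $D$, with $Y \in \Mcal$, such that $c(x,y) = \gamma(x)$ for
all $x \in D$ and $y \in Y$. We call $\gamma$ a \emph{limit coloring} of $D$. For any $k < 3$,
we obtain an extension of $p$ by replacing $X$ with $Y$ and adding to $F_i$, for each
$i \neq k$, an $i$-block contained in $\gamma^{-1}(k)$.

For a finite set $F$, let $W_e^F$ be the finite set enumerated by the $e$th machine with
oracle $F$ within $\max F$ steps and with no query above $\max F$. Put
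$W_e^\emptyset = \emptyset$.

\begin{lemma}\label{lem:weak-force}
Given $e_0, e_1, e_2$, every condition has an extension forcing that, for some $i < 3$, the
set $W_{e_i}^{G_i}$ is finite or tied.
\end{lemma}

\begin{proof}
Suppose that some condition has no such extension, and work below it. We may pass to a
condition $p = (F_0, F_1, F_2, X)$ in which all three sets $W_{e_i}^{F_i}$ are non-empty,
since otherwise some extension forces one of the $W_{e_i}^{G_i}$ to be empty. For
$A \subseteq X$, let
\[
O_i(A) = \bigcup \{ W_{e_i}^{F_i \cup E} : E \subseteq A \text{ is an $i$-block} \}.
\]
This notation always refers to the current condition. If $A \in \Mcal$ is infinite, then
$(F_0, F_1, F_2, A)$ forces $W_{e_i}^{G_i} \subseteq O_i(A)$.

We claim that, after extending $p$, there are distinct $i, j < 3$, numbers
$x_i \in W_{e_i}^{F_i}$ and $x_j \in W_{e_j}^{F_j}$, and a function $h \in \Mcal$ such that
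\begin{equation}\label{eq:target}
h = x_i \text{ on } O_i(X) \qquad\text{and}\qquad h = x_j \text{ on } O_j(X).
\end{equation}
Consider the $\Pi^{0, X \oplus c}_1$ class $\Ccal$ of all $\gamma : X \to 3$ such that
$O_i(\gamma^{-1}(k))$ and $O_j(\gamma^{-1}(k))$ are disjoint whenever
$\{i,j,k\} = \{0,1,2\}$.

Case 1: $\Ccal \neq \emptyset$. Take $\gamma \in \Ccal \cap \Mcal$, and replace $X$ by an
infinite class $\gamma^{-1}(k)$. For the two other indices $i$ and $j$, the sets $O_i(X)$ and
$O_j(X)$ are now disjoint and c.e.\ in a member of $\Mcal$. Some $S \in \Mcal$ therefore
contains the first and misses the second. Choose any $x_i \in W_{e_i}^{F_i}$ and
$x_j \in W_{e_j}^{F_j}$, and let $h$ be $x_i$ on $S$ and $x_j$ elsewhere.

Case 2: $\Ccal = \emptyset$. By compactness, there is a finite $D \subseteq X$ such that
every $\gamma : D \to 3$ violates one of the disjointness requirements. Applying this to a
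limit coloring of $D$, we get an extension in which $W_{e_i}^{F_i}$ and $W_{e_j}^{F_j}$ have
a common element $x$, for some $i \neq j$. Let $x_i = x_j = x$, and let $h$ be constant with
value $x$. This proves the claim.

Next, for every $b$ there is a finite $D_b \subseteq X$ such that, for every
$\gamma : D_b \to 3$, there is a $k$ for which both $O_i(\gamma^{-1}(k))$ and
$O_j(\gamma^{-1}(k))$ have an element above $b$. Indeed, if not, then by compactness $\Mcal$
contains a $\gamma : X \to 3$ such that, for each $k$, one of these two sets is contained in
$[0,b]$. Replacing $X$ by an infinite class of $\gamma$ would then force $W_{e_i}^{G_i}$ or
$W_{e_j}^{G_j}$ to be finite.

The set $D_b$ can be found from $b$ by an $X \oplus c$-computable search, so the function
$u(b) = \max (O_i(D_b) \cup O_j(D_b))$ is in $\Mcal$. By~\eqref{eq:generic}, choose
$b \geq x_i, x_j$ with $g = h$ on $(b, u(b)]$. Let $\gamma$ be a limit coloring of $D_b$, and
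let $k$ be as in the previous paragraph. At least one of $i$ and $j$ differs from $k$, say
$i$. There is an $i$-block $E \subseteq \gamma^{-1}(k)$ and a $y \in W_{e_i}^{F_i \cup E}$
with $b < y \leq u(b)$. By~\eqref{eq:target}, $g(y) = h(y) = x_i < y$. The extension which
adds $E$ to $F_i$ forces $W_{e_i}^{G_i}$ to be tied, a contradiction.
\end{proof}

Starting from $(\emptyset, \emptyset, \emptyset, X_0)$, apply Lemma~\ref{lem:weak-ext}
infinitely often for each $i$, and Lemma~\ref{lem:weak-force} for each triple of indices.
The resulting sets $G_0, G_1, G_2$ are infinite. If each $G_i$ computed an infinite free set
$W_{e_i}^{G_i}$, none of these three sets would be finite or tied, against the construction.
So one of the $G_i$ is as required by Theorem~\ref{thm:weak}.
\end{proof}

\begin{corollary}
For every $n \geq 2$, $\fs^n$ is not computably reducible to $\ts^n$.
\end{corollary}

\begin{proof}
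Given a computable $c : [\N]^n \to \N$, apply Theorem~\ref{thm:weak} to $\min(c, 2)$.
\end{proof}

\section{The strength of thin sets}

We turn to what can be achieved by repeated applications of the thin set theorem. Omitting
one color looks like a very small gain. For a random coloring, though, only sets of
logarithmic size can omit a color. We use this to cut down the number of values of infinitely
many bounded functions at once.

The proofs of the two theorems of this section take place in $\rca$, with the additional
axioms indicated. We use freely that, in $\rca$, every bounded $\Sigma^0_1$ set exists as a
finite set and is fully enumerated by some stage~\cite[Section II.3]{Simpson}. Let
$\exp_0(x) = x$ and $\exp_{j+1}(x) = 2^{\exp_j(x)}$, and define a primitive recursive sequence
by
\[
\beta_0 = 2, \qquad \beta_{m+1} = \exp_{m+1}(\beta_m).
\]
Then $\beta_m \geq m+2$. For each fixed term $p(x)$ built from numerals, addition,
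multiplication and exponentiation, we have
\begin{equation}\label{eq:growth}
p(\beta_m) \leq \beta_{m+1} \quad \text{for all sufficiently large } m.
\end{equation}
A function $\pi : \N \times [X]^r \to \N$ is \emph{graded} if
$\pi(m,\sigma) = \pi(m,\tau)$ implies $\pi(m',\sigma) = \pi(m',\tau)$ for every $m' \leq m$.

\begin{theorem}\label{thm:few}
Fix standard integers $r \geq 1$ and $j_0$. The following is provable in
$\rca + \ts^{r+1}$. Let $X$ be infinite, and let $\pi : \N \times [X]^r \to \N$ be a graded
function with $\pi(m,\sigma) < \exp_{j_0}(\beta_m)$ for all $m$ and $\sigma$. There is an
infinite $H \subseteq X$ such that, for all sufficiently large $m$, the function
$\pi(m, \cdot)$ takes at most $\beta_m^{2r}$ values on $[H]^r$.
\end{theorem}

\begin{proof}
The finite ingredient is the counting argument of Erd\H{o}s~\cite{Erdos}.

\begin{lemma}\label{lem:erdos}
For all $q \geq 1$ and $\ell$, there is a coloring $e_{q,\ell} : [2^\ell]^2 \to q$ such that
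every subset of $2^\ell$ omitting one of the $q$ colors has at most $2q(\ell+1)$ elements.
\end{lemma}

\begin{proof}
Let $k = 2q(\ell+1)+1$, so that a set of size $k$ has $kq(\ell+1)$ pairs. Since
$(1-1/q)^q \leq 1/2$, the proportion of colorings for which some set of size $k$ omits some
color is at most
\[
q \cdot 2^{\ell k} \cdot (1-1/q)^{kq(\ell+1)} \leq q \cdot 2^{-k} < 1.
\]
Let $e_{q,\ell}$ be the first of the remaining colorings. The map
$(q,\ell) \mapsto e_{q,\ell}$ is primitive recursive.
\end{proof}

For $A \subseteq X$ and $\sigma \subseteq A$ of size at most $r$, let
\[
V^A_m(\sigma) = \{ \pi(m,\tau) : \tau \in [A]^r \text{ and $\sigma$ is an initial segment of }
\tau \}.
\]
This is a bounded $\Sigma^0_1$ set. We construct infinite sets
$X = X_r \supseteq X_{r-1} \supseteq \dots \supseteq X_0$ such that, for all sufficiently
large $m$,
\begin{equation}\label{eq:values}
|V^{X_k}_m(\sigma)| \leq \beta_m^{2(r-k)} \quad \text{for every } \sigma \in [X_k]^k.
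\end{equation}
For $k = r$ there is nothing to prove, and for $k = 0$ this is the theorem.

Let $k < r$, and suppose that $A = X_{k+1}$ has been found. Given $\sigma \in [A]^k$ and
$t, t' \in A$ above $\sigma$, put
\[
t \sim_{\sigma,m} t' \iff V^A_m(\sigma \cup \{t\}) = V^A_m(\sigma \cup \{t'\}).
\]
Because $\pi$ is graded, $\sim_{\sigma,m}$ refines $\sim_{\sigma,m'}$ for $m' \leq m$. Say
that an infinite $Y \subseteq A$ has \emph{rank $j$} if, for all sufficiently large $m$ and
then for all $\sigma \in [Y]^k$, at most $\exp_j(\beta_m)^2$ classes of $\sim_{\sigma,m}$
meet $Y$. There are only $\exp_{j_0+1}(\beta_m)$ possible sets of values at level $m$, so $A$
itself has rank $j_0+1$.

\begin{lemma}\label{lem:rank}
For each $j \leq j_0$, every set of rank $j+1$ has a subset of rank $j$.
\end{lemma}

\begin{proof}
Let $Y$ have rank $j+1$. Put $\ell_m = 2\exp_j(\beta_m)$, so that
$2^{\ell_m} = \exp_{j+1}(\beta_m)^2$. For $\sigma \in [Y]^k$, number the classes of
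$\sim_{\sigma,m}$ which meet $Y$ by $0, 1, \dots$, in the order of their least elements in
$Y$. Let $\nu_{\sigma,m}(t)$ be the number given to the class of $t \in Y$. It depends only on
the restriction of $\sim_{\sigma,m}$ to $Y \cap [0,t]$.

For $\sigma < t < t'$ in $Y$, look for the least $m \leq t'$ with
$t \not\sim_{\sigma,m} t'$. If there is one, and if $\nu_{\sigma,m}(t)$ and
$\nu_{\sigma,m}(t')$ are both less than $2^{\ell_m}$, set
\[
c(\sigma,t,t') = e_{m+1,\ell_m}\big(\{\nu_{\sigma,m}(t), \nu_{\sigma,m}(t')\}\big).
\]
Otherwise set $c(\sigma,t,t') = 0$.

We claim that some infinite $H \subseteq Y$ omits a color $i$ for $c$. If $k = r-1$, then
$V^A_m(\sigma \cup \{t\}) = \{\pi(m, \sigma \cup \{t\})\}$. So $c$ exists by
$\Delta^0_1$ comprehension, and $\ts^{r+1}$ applies to it. If $k < r-1$, define
$\tilde c(\sigma,t,t',s)$, for $s > t'$ in $Y$, in the same way as $c(\sigma,t,t')$, but with
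$V_m^{A \cap [0,s]}$ in place of $V_m^A$. This coloring exists, and its exponent is
$k+3 \leq r+1$. The value $c(\sigma,t,t')$ is determined by the bounded $\Sigma^0_1$ set of
triples $(m,u,v)$ with $m, u \leq t'$ and $v \in V^A_m(\sigma \cup \{u\})$. It therefore
equals $\tilde c(\sigma,t,t',s)$ for all sufficiently large $s$. Hence an infinite set
omitting $i$ for $\tilde c$ also omits $i$ for $c$, and the claim follows.

It remains to check that $H$ has rank $j$. Let $m > i$ be so large that the bound given by
the rank of $Y$ holds at $m-1$ and at $m$. Let $\sigma \in [H]^k$, and let $S \subseteq H$ be
a finite set above $\sigma$ whose elements are pairwise inequivalent under
$\sim_{\sigma,m}$. At most $m$ of them are less than $m$. The others fall into at most
$2^{\ell_{m-1}}$ groups according to their class under $\sim_{\sigma,m-1}$.

If $t < t'$ lie in the same group, then $m$ is the least level which separates them, and
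$m \leq t'$. Thus $\nu_{\sigma,m}$ maps each group injectively onto a subset of $2^{\ell_m}$
which omits $i$ for $e_{m+1,\ell_m}$. By Lemma~\ref{lem:erdos},
\[
|S| \leq m + 2^{\ell_{m-1}} \cdot 2(m+1)(\ell_m+1)
\leq 7(m+1) \, 2^{\ell_{m-1}} \exp_j(\beta_m).
\]
By~\eqref{eq:growth}, $7(m+1)2^{\ell_{m-1}} \leq \beta_m$ for all large $m$. So
$|S| \leq \exp_j(\beta_m)^2$ beyond a threshold which does not depend on $\sigma$.
\end{proof}

Apply Lemma~\ref{lem:rank} $j_0+1$ times, and let $X_k \subseteq A$ be the resulting set of
rank $0$. For large $m$ and $\sigma \in [X_k]^k$, the set $V^{X_k}_m(\sigma)$ is covered by
the sets $V^A_m(\sigma \cup \{t\})$ with $t \in X_k$ above $\sigma$. At most $\beta_m^2$ of
these are distinct, and each has at most $\beta_m^{2(r-k-1)}$ elements. This
gives~\eqref{eq:values}. The recursions on $j$ and $k$ have standard length and use no
induction axiom, so Theorem~\ref{thm:few} is proved.
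\end{proof}

Theorem~\ref{thm:few} gives short lists of candidates, but these lists are only enumerated.
Weak K\"onig's lemma lets us make choices which suit every candidate that will ever appear.
We use it in the following form, an immediate consequence of bounded K\"onig's
lemma~\cite[Lemma IV.1.4]{Simpson}, which we call \emph{selection}: if $\varphi$ is $\Pi^0_1$
and each member $Y_t$ of a sequence of finite sets has a subset $Z$ with $\varphi(t,Z)$, then
there is a sequence of sets $Z_t \subseteq Y_t$ with $\varphi(t,Z_t)$ for all $t$.

\begin{theorem}\label{thm:main}
For every $n \geq 2$, $\ts^n$ and $\fs^n$ are equivalent over $\wkl_0$.
\end{theorem}

\begin{proof}
We assume $\wkl_0 + \ts^n$ and find a free set for a given $f : [\N]^n \to \N$. Extend $f$ to
$\N^n$ by giving it the value $0$ on sequences which are not strictly increasing. Let
$a_m = \exp_3(\beta_m)$ and $I_t = [a_t, a_{t+1})$. The free set will have at most one element
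in each $I_t$.

For $r \leq n$, the \emph{$m$-type} of $\vec y \in \N^r$ is the function
\[
\tp_m(\vec y) : [0,a_m)^{n-r} \to [0,a_m], \qquad
\vec x \mapsto \min(f(\vec x, \vec y), a_m).
\]
The $m$-type of $\vec y$ determines its $m'$-type for every $m' \leq m$. For each $r$ there
are at most $R_m = (a_m+1)^{a_m^n}$ possible $m$-types, and we code them by integers below
$R_m$. Put
\[
K_t = \beta_{t+1}^{2n} \qquad\text{and}\qquad w_t = \exp_2(\beta_{t+1}).
\]
By~\eqref{eq:growth}, the numbers $R_t$, $n a_t^n$ and $t$ are eventually at most
$\beta_{t+1}$. Moreover, $a_{t+1} = 2^{w_t}$. Hence all sufficiently large $t$ satisfy
\begin{equation}\label{eq:sizes}
R_t^{K_t} \leq w_t, \qquad n a_t^n K_t + t \leq w_t, \qquad w_t^{n+1} \leq |I_t|.
\end{equation}

An \emph{array} consists of an infinite set $H$ of positive integers
satisfying~\eqref{eq:sizes}, together with a sequence of non-empty sets $Y_t \subseteq I_t$
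for $t \in H$. A \emph{refinement} is an array obtained by shrinking $H$ and the $Y_t$. An
\emph{$r$-transversal} with \emph{support} $t_1 < \dots < t_r$ in $H$ is a member of
$Y_{t_1} \times \dots \times Y_{t_r}$. It lies \emph{above $t$} if $t < t_1$. The empty
sequence is the only $0$-transversal, and lies above every $t$. We call an array
\begin{itemize}
\item \emph{$r$-uniform} if any two $r$-transversals with the same support
$t_1 < \dots < t_r$ have the same $t_1$-type;
\item \emph{$r$-narrow} if, for each $t \in H$, the $r$-transversals above $t$ have at most
$K_t$ distinct $(t+1)$-types.
\end{itemize}
Both properties pass to refinements. Every array is $0$-narrow, and counts as $0$-uniform.
We obtain the two properties alternately, one coordinate at a time.

\begin{lemma}\label{lem:narrow}
Let $1 \leq r < n$. Every $r$-uniform array has an $r$-narrow refinement obtained by
shrinking $H$ only.
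\end{lemma}

\begin{proof}
For $t_1 < \dots < t_r$ in $H$, let
\[
\pi(m, t_1, \dots, t_r) = \tp_m(\min Y_{t_1}, \dots, \min Y_{t_r}).
\]
This function is graded, and $R_m \leq \exp_{j_0}(\beta_m)$ for a standard $j_0$ depending
only on $n$. Since $r+1 \leq n$, Theorem~\ref{thm:few} applies. After discarding finitely many
elements, we get an infinite $H' \subseteq H$ such that $\pi(t+1, \cdot)$ takes at most $K_t$
values on $[H']^r$, for every $t \in H'$. By uniformity, every $r$-transversal with support
$t_1 < \dots < t_r$ above $t$ has the $(t+1)$-type $\pi(t+1, t_1, \dots, t_r)$, because
$t+1 \leq t_1$.
\end{proof}

\begin{lemma}\label{lem:uniform}
Let $r < n$. Every $r$-uniform, $r$-narrow array with $|Y_t| \geq w_t^{n-r+1}$ for all
$t \in H$ has an $(r+1)$-uniform refinement with $|Y_t| \geq w_t^{n-r}$ for all $t \in H$.
\end{lemma}

\begin{proof}
Fix $t \in H$, and let $L_t$ be the set of $(t+1)$-types of the $r$-transversals above $t$.
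It is a bounded $\Sigma^0_1$ set with at most $K_t$ elements. For $p \in L_t$ and
$y \in Y_t$, let $p[y]$ be the function $\vec x \mapsto \min(p(\vec x, y), a_t)$ on
$[0,a_t)^{n-r-1}$. Since $y < a_{t+1}$, the definition of types gives
\begin{equation}\label{eq:type}
\tp_t(y, \vec z) = p[y] \quad \text{whenever } \tp_{t+1}(\vec z) = p.
\end{equation}
The map $y \mapsto (p[y])_{p \in L_t}$ takes at most $R_t^{K_t} \leq w_t$ values. It is
therefore constant on some $Z \subseteq Y_t$ with $|Z| \geq w_t^{n-r}$. By~\eqref{eq:type},
\[
\tp_t(y, \vec z) = \tp_t(y', \vec z) \quad \text{for all } y, y' \in Z
\text{ and all $r$-transversals $\vec z$ above } t.
\]
This property of $t$ and $Z$, together with the bound on $|Z|$, is $\Pi^0_1$. By selection,
we can choose such a set $Z_t$ for all $t \in H$ simultaneously.

Let $(y, \vec z)$ and $(y', \vec z\,')$ be $(r+1)$-transversals of the array
$(Z_t)_{t \in H}$ with the same support, whose least element is $t$. By $r$-uniformity,
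$\vec z$ and $\vec z\,'$ have the same $(t+1)$-type. Using the choice of $Z_t$ and
then~\eqref{eq:type}, we get
$\tp_t(y, \vec z) = \tp_t(y', \vec z) = \tp_t(y', \vec z\,')$.
\end{proof}

Start with $Y_t = I_t$ for all sufficiently large $t$, and apply Lemmas~\ref{lem:uniform}
and~\ref{lem:narrow} in turn. After $2n-1$ steps we have an array $(Y_t)_{t \in H}$ which is
$n$-uniform and $r$-narrow for every $r < n$, and in which $|Y_t| \geq w_t$.

We first remove the values that $f$ takes above the first interval of a transversal. For
$t \in H$, let $B_t$ be the set of all $v \in I_t$ of the form $v = f(\vec x, \vec z)$, where
$r < n$, $\vec z$ is an $r$-transversal above $t$, and $\vec x \in [0,a_t)^{n-r}$. Such a $v$
is less than $a_{t+1}$, so it equals $\tp_{t+1}(\vec z)(\vec x)$. By narrowness
and~\eqref{eq:sizes},
\[
|B_t| \leq n a_t^n K_t \leq |Y_t| - t.
\]
The sets $B_t$ are uniformly $\Sigma^0_1$. Selection therefore provides, for all $t \in H$,
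numbers
\[
z_{t,0} < z_{t,1} < \dots < z_{t,t-1} \quad \text{in } Y_t \smallsetminus B_t.
\]

One more thin set deals with the values below the first interval. For $t_1 < \dots < t_n$ in
$H$, let $c(t_1, \dots, t_n) = i$ if $f(z_{t_1,0}, \dots, z_{t_n,0}) = z_{u,i}$ for some
$u \in H$ with $i < u < t_1$. There is at most one such pair $(u,i)$. If there is none, let
$c(t_1, \dots, t_n) = 0$. By $\ts^n$, some infinite $H' \subseteq H$ omits a color $i$ for
$c$. We claim that the infinite set
\[
G = \{ z_{t,i} : t \in H' \text{ and } t > i \}
\]
is free for $f$. Let $\vec y \in [G]^n$, and let $t_1 < \dots < t_n$ be its support. Suppose
that $f(\vec y) = z_{u,i}$ for some $u \in H' \smallsetminus \{t_1, \dots, t_n\}$ with $u > i$.

Case 1: $u > t_1$. Write $\vec y = (\vec x, \vec z)$, where $\vec x$ consists of the
coordinates below $a_u$. Then $\vec x$ is non-empty, and $\vec z$ is a possibly empty
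transversal above $u$. So $z_{u,i} \in B_u$, contrary to the choice of $z_{u,i}$.

Case 2: $u < t_1$. Then $f(\vec y) < a_{t_1}$. By $n$-uniformity,
$f(z_{t_1,0}, \dots, z_{t_n,0}) = f(\vec y) = z_{u,i}$. So $c(t_1, \dots, t_n) = i$, contrary
to the choice of $H'$.

Both cases are impossible, and Theorem~\ref{thm:main} follows.
\end{proof}

Let $\Wcal$ be a class of sets closed downward under Turing reducibility. A problem
\emph{preserves} $\Wcal$ if, for each $Z \in \Wcal$, each $Z$-computable instance has a
solution $Y$ with $Z \oplus Y \in \Wcal$. The next corollary accounts for the observation of
Liu and Patey~\cite{LiuPatey} whenever the weakness notion is compatible with $\wkl$.

\begin{corollary}\label{cor:preserve}
If $\wkl$ and $\ts^n$ both preserve $\Wcal$, then so does $\fs^n$.
\end{corollary}

\begin{proof}
Given $Z \in \Wcal$, add solutions one at a time to obtain an $\omega$-model of
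$\wkl_0 + \ts^n$ which contains $Z$ and is included in $\Wcal$. It satisfies $\fs^n$ by
Theorem~\ref{thm:main}.
\end{proof}

The rainbow Ramsey theorem $\rrt^n_2$ says that a coloring of $[\N]^n$ which uses each color
at most twice is injective on $[R]^n$ for some infinite $R$. Over $\wkl_0$, the three
hierarchies interleave in a single chain.

\begin{corollary}
For every $n \geq 2$, $\wkl_0$ proves that $\rrt^{n+1}_2$ implies $\fs^n$ and that $\ts^n$
implies $\rrt^n_2$.
\end{corollary}

\begin{proof}
Over $\rca$, $\rrt^{n+1}_2$ implies $\ts^n$ by Patey~\cite{PateyRainbow}, and $\fs^n$ implies
$\rrt^n_2$ by Wang~\cite{Wang}. Combine these with Theorem~\ref{thm:main}.
\end{proof}

\section{First-order consequences of thin sets}

At the cost of one exponent, weak K\"onig's lemma can be eliminated as far as $\Pi^1_1$
sentences are concerned. We rely on Harrington's forcing~\cite[Section IX.2]{Simpson}. Let
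$\Mcal$ be a countable model of $\rca$, and order the infinite binary trees of $\Mcal$ by
inclusion. A set $G$ is \emph{generic} if every dense collection of trees definable over
$\Mcal$ has a member through which $G$ is a path. Every infinite binary tree of $\Mcal$ has a
generic path $G$, and the sets which are $\Delta^0_1$ in $G$ and a member of $\Mcal$ form a
model $\Mcal[G]$ of $\rca$.

We need a form of the thin set theorem which survives this forcing, and we get it by passing
from a single coloring to a compact class of colorings. A \emph{tree of colorings} is a
sequence $U_0, U_1, \dots$ of codes for non-empty finite sets of functions $[\ell]^n \to \N$,
one for each $\ell$, such that for $\ell \leq \ell'$ the restriction to $[\ell]^n$ of any
member of $U_{\ell'}$ is in $U_\ell$. Let $\cts^n$ state that for every tree of colorings
there are an infinite set $H$ and a color $i$ such that each $U_\ell$ has a member for which
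$H \cap \ell$ omits $i$. Taking singletons for the $U_\ell$ shows that $\cts^n$ implies
$\ts^n$.

\begin{theorem}\label{thm:extension}
For every $n \geq 2$, each countable model of $\rca + \ts^{n+1}$ extends to a model of
$\wkl_0 + \fs^n$ with the same first-order part.
\end{theorem}

\begin{proof}
We show that the given model satisfies $\cts^n$, and that generic extensions keep it true.

\begin{lemma}\label{lem:cts}
$\rca + \ts^{n+1}$ proves $\cts^n$.
\end{lemma}

\begin{proof}
Let $c_s$ be the first member of $U_s$. For $\sigma \in [\N]^n$ and $s > \sigma$, give
$\sigma \cup \{s\}$ the color $c_s(\sigma)$. Let $H$ be an infinite set omitting some color
$i$. Given $\ell$, choose $s \in H$ with $s \geq \ell$. The restriction of $c_s$ to $[\ell]^n$
is the required member of $U_\ell$.
\end{proof}

\begin{lemma}\label{lem:generic}
If $\Mcal$ satisfies $\rca + \cts^n$ and $G$ is generic, then $\Mcal[G]$ satisfies $\cts^n$.
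\end{lemma}

\begin{proof}
A tree of colorings in $\Mcal[G]$ has the form $\ell \mapsto \Phi^G(\ell)$, for a Turing
functional $\Phi$ with parameters in $\Mcal$. For a string $\rho$, we run $\Phi^\rho$ for
$|\rho|$ steps and only on inputs $\ell \leq |\rho|$. Call $\rho$ \emph{faulty} if the values
of $\Phi^\rho$ already violate the definition of a tree of colorings. Extensions of faulty
strings are faulty. We claim that every infinite binary tree $T \in \Mcal$ has an infinite
subtree $S \in \Mcal$ with one of the following properties.
\begin{itemize}
\item[(a)] All sufficiently long strings in $S$ are faulty.
\item[(b)] For some $\ell$, $\Phi^\rho(\ell)$ diverges for every $\rho \in S$.
\item[(c)] There are an infinite $H \in \Mcal$ and an $i$ such that, whenever $\rho \in S$ and
$\Phi^\rho(\ell)$ converges, $H \cap \ell$ omits $i$ for some member of $\Phi^\rho(\ell)$.
\end{itemize}
Granted this, $G$ is a path through a tree with one of these properties. Since $\Phi^G$ is a
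tree of colorings, the property is (c), and the lemma follows.

To prove the claim, argue in $\Mcal$. Let $T_1$ be the tree of non-faulty strings of $T$. If
it is finite, then $T$ satisfies (a). If for some $\ell$ the strings $\rho \in T_1$ on which
$\Phi^\rho(\ell)$ diverges form an infinite tree, then that tree satisfies (b). Otherwise,
there is a strictly increasing function $u$ such that $\Phi^\rho(\ell)$ converges for every
$\rho \in T_1$ of length $u(\ell)$. Let
\[
U_\ell = \bigcup \{ \Phi^\rho(\ell) : \rho \in T_1 \text{ and } |\rho| = u(\ell) \}.
\]
As $T_1$ is infinite and has no faulty string, this is a tree of colorings. Take $H$ and $i$
from $\cts^n$, and let $S$ be the tree of all $\rho \in T_1$ which meet the requirement
in~(c). Given $\ell$, there is a $\rho \in T_1$ of length $u(\ell)$ and a
$c \in \Phi^\rho(\ell)$ for which $H \cap \ell$ omits $i$. Since $\rho$ is not faulty, the
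restrictions of $c$ witness that $\rho \uh \ell \in S$. So $S$ is infinite.
\end{proof}

Starting from the given model, add generic paths one after another, so that every infinite
binary tree which appears eventually receives one. By Lemmas~\ref{lem:cts}
and~\ref{lem:generic}, each model in this chain satisfies $\rca + \cts^n$. The union satisfies
$\wkl_0 + \cts^n$, hence $\ts^n$, and hence $\fs^n$ by Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:cons}
For every $n \geq 2$, each $\Pi^1_1$ theorem of $\wkl_0 + \fs^n$ is a theorem of
$\rca + \ts^{n+1}$. Consequently, $\rca + \{\ts^n : n \geq 2\}$ and
$\rca + \{\fs^n : n \geq 2\}$ prove the same $\Pi^1_1$ sentences.
\end{corollary}

\begin{proof}
A $\Pi^1_1$ sentence which fails in a countable model of $\rca + \ts^{n+1}$ still fails in
the extension given by Theorem~\ref{thm:extension}. For the second assertion, recall that
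$\fs^n$ implies $\ts^n$ over $\rca$.
\end{proof}

\section{Summary and open questions}

Figure~\ref{fig:summary} collects the relations discussed above, for a fixed $n \geq 2$.
Solid arrows are implications over $\rca$. The dotted arrow is the one we could not decide.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=2.6cm, y=1.5cm, arrow/.style={thick,->}]
\node (wts) at (0,2) {$\wkl + \ts^n$};
\node (wfs) at (1.5,2) {$\wkl + \fs^n$};
\node (fs) at (0,1) {$\fs^n$};
\node (ts) at (0,0) {$\ts^n$};
\node (rup) at (-1.2,1) {$\rrt^{n+1}_2$};
\node (rdown) at (1.2,0) {$\rrt^n_2$};
\draw[thick,<->] (wts) -- (wfs);
\draw[arrow] (wts) -- (fs);
\draw[arrow] (fs) to[bend right=20] (ts);
\draw[arrow,dotted] (ts) to[bend right=20] (fs);
\draw[arrow] (rup) -- (ts);
\draw[arrow] (fs) -- (rdown);
\end{tikzpicture}
\caption{Thin sets, free sets and rainbows}
\label{fig:summary}
\end{figure}

Weak K\"onig's lemma enters the proof of Theorem~\ref{thm:main} only through selection, and
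we do not know whether this use can be avoided.

\begin{question}
For $n \geq 2$, is $\fs^n$ provable in $\rca + \ts^n$?
\end{question}

By Theorem~\ref{thm:weak}, such a proof cannot be a computable reduction. By
Corollary~\ref{cor:preserve}, a separation cannot come from a class that $\wkl$ preserves.

Theorem~\ref{thm:main} shows that the sentences $(\forall n)\ts^n$ and $(\forall n)\fs^n$
hold in the same $\omega$-models of $\wkl_0$. The number of thin sets used in the proof grows
with $n$, however, so the argument does not cover non-standard exponents.

\begin{question}
Is $(\forall n)\fs^n$ provable in $\wkl_0 + (\forall n)\ts^n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{CGHJ}
P.~A. Cholak, M.~Giusto, J.~L. Hirst and C.~G. Jockusch, Jr.
Free sets and reverse mathematics.
In \emph{Reverse Mathematics 2001}, Lecture Notes in Logic 21, pages 104--119, 2005.

\bibitem{CJS}
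P.~A. Cholak, C.~G. Jockusch, Jr. and T.~A. Slaman.
On the strength of Ramsey's theorem for pairs.
\emph{Journal of Symbolic Logic}, 66:1--55, 2001.

\bibitem{Erdos}
P.~Erd\H{o}s.
Some remarks on the theory of graphs.
\emph{Bulletin of the American Mathematical Society}, 53:292--294, 1947.

\bibitem{Friedman}
H.~Friedman.
Free sets/Reverse math.
Posting 53 to the FOM mailing list, July 1999.

\bibitem{HJ}
D.~R. Hirschfeldt and C.~G. Jockusch, Jr.
On notions of computability-theoretic reduction between $\Pi^1_2$ principles.
\emph{Journal of Mathematical Logic}, 16:1650002, 2016.

\bibitem{Jockusch}
C.~G. Jockusch, Jr.
Ramsey's theorem and recursion theory.
\emph{Journal of Symbolic Logic}, 37:268--280, 1972.

\bibitem{JockuschSoare}
C.~G. Jockusch, Jr. and R.~I. Soare.
$\Pi^0_1$ classes and degrees of theories.
\emph{Transactions of the American Mathematical Society}, 173:33--56, 1972.

\bibitem{LiuPatey}
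L.~Liu and L.~Patey.
The reverse mathematics of the thin set and Erd\H{o}s--Moser theorems.
\emph{Journal of Symbolic Logic}, 87, 2022. arXiv:2103.07880.

\bibitem{PateyRainbow}
L.~Patey.
Somewhere over the rainbow Ramsey theorem for pairs.
arXiv:1501.07424, 2015.

\bibitem{PateyWeakness}
L.~Patey.
The weakness of being cohesive, thin or free in reverse mathematics.
\emph{Israel Journal of Mathematics}, 216:905--955, 2016.

\bibitem{PateyCNS}
L.~Patey.
The reverse mathematics of non-decreasing subsequences.
arXiv:1603.08833, 2016.

\bibitem{Scott}
D.~Scott.
Algebras of sets binumerable in complete extensions of arithmetic.
In \emph{Recursive Function Theory}, Proceedings of Symposia in Pure Mathematics 5,
pages 117--121, 1962.

\bibitem{Simpson}
S.~G. Simpson.
\emph{Subsystems of Second Order Arithmetic}.
Second edition, Cambridge University Press, 2009.

\bibitem{Wang}
W.~Wang.
Some logically weak Ramseyan theorems.
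\emph{Advances in Mathematics}, 261:1--25, 2014.

\end{thebibliography}

\end{document}
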